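\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the Bowers-Stephenson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowers and Stephenson conjectured that inversive distance circle packings on surfaces are rigid.
Guo and Luo proved this for nonnegative inversive distance, and Xu extended it to inversive
distance in $(-1,+\infty)$ under a structure condition. We give a short, self-contained proof of
Xu's theorem in Euclidean and hyperbolic background geometry. In a triangle, the length of an edge
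does not depend on the radius at the opposite vertex, so a certain self-adjoint operator has trace
zero. This replaces the eigenvalue estimates and the continuity arguments of the earlier proofs.
No energy function and no description of the admissible space is needed.
\end{abstract}

\maketitle

\section{Introduction}

Extending work of Koebe and Andreev, Thurston \cite{T} showed that a circle packing with
prescribed non-obtuse intersection angles on a triangulated surface is determined by its cone
angles. Bowers-Stephenson \cite{BS} allowed neighboring circles to be disjoint, and prescribed
their inversive distance in place of the intersection angle.

Let $M$ be a compact connected surface with a triangulation $\mathcal T$, whose vertices, edges and
faces form the finite sets $V$, $E$ and $F$. Together with a weight $I:E\to(-1,+\infty)$, these
data form a weighted triangulated surface $(M,\mathcal T,I)$.

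\begin{definition}
For $r:V\to(0,+\infty)$, define the length $l_{ij}$ of the edge $\{ij\}$ by
\begin{equation}\label{length E}
l_{ij}^2=r_i^2+r_j^2+2I_{ij}r_ir_j
\end{equation}
in Euclidean background geometry, and by
\begin{equation}\label{length H}
\cosh l_{ij}=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j
\end{equation}
in hyperbolic background geometry. We call $r$ an \emph{inversive distance circle packing metric}
if the strict triangle inequalities hold on every face. Its \emph{discrete curvature} $K_i$ at a
vertex $i$ is $2\pi$ (or $\pi$, if $i\in\partial M$) minus the sum of the inner angles at $i$.
\end{definition}

Since $I_{ij}>-1$, both formulas give a length $l_{ij}>|r_i-r_j|$. In particular the lengths are
positive smooth functions of $r$, whether or not the triangle inequalities hold.

Bowers-Stephenson \cite{BS} conjectured that these packings are rigid. For $I\geq0$, Guo
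\cite{Guo} proved local rigidity and Luo \cite{L} proved global rigidity. Using an observation of
Zhou \cite{Z}, Xu \cite{X1} extended their results to negative weights, and he gave a simpler
proof in \cite{X2}.

\begin{theorem}[\cite{Guo,L,X1}]\label{main}
Let $(M,\mathcal T,I)$ be a weighted triangulated surface such that $I:E\to(-1,+\infty)$ satisfies
the structure condition
\begin{equation}\label{structure}
I_{ij}+I_{ik}I_{jk}\geq0,\quad I_{ik}+I_{ij}I_{jk}\geq0,\quad I_{jk}+I_{ij}I_{ik}\geq0
\end{equation}
on every face $\{ijk\}$. Then two inversive distance circle packing metrics with the same discrete
curvature are proportional in Euclidean background geometry, and equal in hyperbolic background
geometry.
\end{theorem}

The proofs in \cite{Guo,L,X1,X2} are variational and have three steps. First, the space of
admissible radii of one triangle is shown to be simply connected. Second, the Jacobian matrix of
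the inner angles is shown to be symmetric and negative (semi-)definite, so that the angles are the
gradient of a locally concave function. Third, this function is extended to a concave function on
a convex set, following Bobenko-Pinkall-Springborn \cite{BPS} and Luo \cite{L}. In \cite{Guo,X1}
the second step requires explicit estimates. In \cite{X2} it is done by continuity of the
eigenvalues on a six-dimensional space of radii and weights, whose connectedness rests on a
detailed analysis of the degenerate triangles. The same scheme is used in \cite{X3} for more
general discrete conformal structures.

In this paper we omit the first step, and we replace the third by a lemma on functions of one
variable (Lemma \ref{one variable}). The second step becomes linear algebra at a single point. Up
to a scalar factor, the Jacobian matrix is $GB$ or $G^{-1}B$, where $G$ is a Gram matrix of the
triangle and $B$ contains the derivatives of the edge lengths. The structure condition gives
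$\det B>0$. An edge length does not depend on the opposite radius, so $\tr B=0$. As the Jacobian
matrix is symmetric, these facts lead to a symmetric $2\times2$ matrix whose trace and
determinant have known signs.

Several ingredients are borrowed. The coordinates, and the factorization and symmetry of the
Jacobian matrix, are due to Chow-Luo \cite{CL} and Guo \cite{Guo}. The determinant in Lemma
\ref{weights} is computed in \cite{X2}, and the extension of the angles by constants comes from
\cite{BPS,L}. We prove all of these again, so no result of those papers is assumed. To our
knowledge, the use of $\tr B=0$ in Propositions \ref{definite E} and \ref{definite H} is new.
We do not consider spherical background geometry, where the conjecture is false \cite{MS}.

Section \ref{section E} proves Theorem \ref{main} in Euclidean background geometry, and Section
\ref{section H} proves it in hyperbolic background geometry.

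\section{Rigidity of Euclidean inversive distance circle packing}\label{section E}

\subsection{Weights and inner angles of a single triangle}

Fix a face $\{123\}$. When we work on this face, $\{i,j,k\}=\{1,2,3\}$ and
\[
l_k=l_{ij},\qquad I_k=I_{ij},\qquad \gamma_k=I_k+I_iI_j,\qquad \one=(1,1,1)^T.
\]
Thus \eqref{structure} says that $\gamma_1,\gamma_2,\gamma_3\geq0$. The structure condition is
used only through the next lemma.

\begin{lemma}\label{weights}
At least one of $I_1,I_2,I_3$ is nonnegative. Moreover, for every $a\in\R^3_{>0}$, the matrix
$R(a)$ with entries $R_{kk}=0$ and $R_{ki}=a_i+I_ka_j$ has positive determinant.
\end{lemma}

\begin{proof}
The first claim follows from $(I_1+I_2)(1+I_3)=\gamma_1+\gamma_2\geq0$. For the second,
\begin{align*}
\det R(a)
&=(a_2+I_1a_3)(a_3+I_2a_1)(a_1+I_3a_2)\\
&\qquad+(a_3+I_1a_2)(a_1+I_2a_3)(a_2+I_3a_1)\\
&=2a_1a_2a_3(1+I_1I_2I_3)+\sum_{k}\gamma_ka_k(a_i^2+a_j^2)\\
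&\geq2a_1a_2a_3(1+I_1I_2I_3+\gamma_1+\gamma_2+\gamma_3)\\
&=2a_1a_2a_3(1+I_1)(1+I_2)(1+I_3)>0.\qedhere
\end{align*}
\end{proof}

Set $u_i=\ln r_i$. Let $\Omega^E\subset\R^3$ be the open set of those $u$ for which the lengths
\eqref{length E} satisfy the strict triangle inequalities. On $\Omega^E$ the inner angle $\theta_k$
at the vertex $k$ is a smooth function of $u$. For any $u\in\R^3$, put
\begin{equation}\label{extension}
x_k=\frac{l_i^2+l_j^2-l_k^2}{2l_il_j},\qquad
\widetilde\theta_k=\arccos\big(\max\{-1,\min\{1,x_k\}\}\big).
\end{equation}
The condition $|x_k|<1$ means $|l_i-l_j|<l_k<l_i+l_j$, that is, $u\in\Omega^E$. So each
$\widetilde\theta_k$ is continuous on $\R^3$, equals $\theta_k$ on $\Omega^E$, and takes only the
values $0$ and $\pi$ outside $\Omega^E$.

\subsection{Negative semi-definiteness of the Jacobian matrix}

Let $\Lambda^E=(\partial\theta_k/\partial u_i)$, where $k$ is the row index.

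\begin{proposition}\label{definite E}
At every point of $\Omega^E$, we have $v^T\Lambda^Ev<0$ for all $v\in\R^3\setminus\R\one$.
\end{proposition}

\begin{proof}
Let $G$ be the Gram matrix of the three edge vectors, oriented cyclically:
\[
G_{kk}=l_k^2,\qquad G_{ij}=-l_il_j\cos\theta_k.
\]
The edge vectors span the plane and sum to zero. Hence $G\one=0$, and $v^TGw$ is an inner product
on the plane $\R^3/\R\one$. Define $B_{km}=l_k^{-1}\,\partial l_k/\partial u_m$. By
\eqref{length E},
\begin{equation}\label{B E}
B_{kk}=0,\qquad B_{ki}=\frac{r_i(r_i+I_kr_j)}{l_k^2}=\frac{l_k^2+r_i^2-r_j^2}{2l_k^2}.
\end{equation}
So $\tr B=0$ and $B\one=\one$. Also, $B$ is obtained from $R(r)$ by multiplying rows and columns
by positive numbers, so $\det B>0$ by Lemma \ref{weights}.

Let $A$ be the area of the triangle. Differentiating the cosine law and using
$l_i-l_j\cos\theta_k=l_k\cos\theta_j$, we get
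\[
2A\,d\theta_k=l_k\,(dl_k-\cos\theta_j\,dl_i-\cos\theta_i\,dl_j),
\qquad\text{that is,}\qquad 2A\,\Lambda^E=GB.
\]
The matrix $GB$ is symmetric. Indeed, by \eqref{B E} and $G\one=0$,
\begin{align*}
2(GB)_{ij}&=2G_{ii}B_{ij}+2G_{ik}B_{kj}
=G_{ii}+r_j^2-r_k^2+G_{ik}+\frac{G_{ik}(r_j^2-r_i^2)}{G_{kk}}\\
&=-G_{ij}-r_k^2-\frac{G_{ik}r_i^2+G_{jk}r_j^2}{G_{kk}},
\end{align*}
which does not change when $i$ and $j$ are exchanged.

Therefore $B$ induces a self-adjoint operator on $\R^3/\R\one$. Its two eigenvalues are real, their
sum is $\tr B-1=-1$, and their product is $\det B>0$. So both are negative, and $v^TGBv<0$ for
$v\notin\R\one$.
\end{proof}

\begin{remark}
Guo \cite{Guo} also decides the signs of the two eigenvalues from their sum and product. He works
with the standard inner product, for which the sum has to be estimated case by case. For the inner
product $G$ the sum is constant. The determinant on $\R^3/\R\one$ has a geometric interpretation
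in terms of pedal triangles; see Doehrman-Glickenstein \cite{DG}.
\end{remark}

\subsection{Proof of the rigidity in Euclidean background geometry}\label{proof E}

A segment joining two points of $\Omega^E$ may leave $\Omega^E$. The following lemma shows that
this does no harm.

\begin{lemma}\label{one variable}
Let $f:[0,1]\to\R$ be continuous, and let $U\subset[0,1]$ contain $0$. Suppose that $f$ has a
negative derivative at each point of $U$ and takes only finitely many values outside $U$. Then
$f(1)<f(0)$.
\end{lemma}

\begin{proof}
Suppose $f(1)\geq f(0)$. Since $f'(0)<0$, there is $t_0$ with $f(t_0)<f(1)$. Choose
$y\in(f(t_0),f(1))$ that $f$ does not take outside $U$, and let $t_1$ be the largest solution of
$f(t)=y$. Then $t_1\in U$, $t_1<1$, and $f>y$ on $(t_1,1]$. This contradicts $f'(t_1)<0$.
\end{proof}

Let $u,\bar u\in\Omega^E$ have inner angles $\theta_k,\bar\theta_k$, and put $v=\bar u-u$. We claim
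that
\begin{equation}\label{monotone}
\sum_{k=1}^3v_k(\bar\theta_k-\theta_k)\leq0,
\end{equation}
with equality only if $v\in\R\one$. If $v\in\R\one$, the two triangles are similar and the sum is
zero. Otherwise, set
\[
f(t)=\sum_{k=1}^3v_k\,\widetilde\theta_k(u+tv),\qquad U=\{t\in[0,1]:u+tv\in\Omega^E\}.
\]
On $U$ we have $f'=v^T\Lambda^Ev<0$ by Proposition \ref{definite E}. Outside $U$, each
$\widetilde\theta_k$ is $0$ or $\pi$, so $f$ takes at most eight values there. Lemma
\ref{one variable} gives $f(1)<f(0)$, which proves the claim.

Now let $r,\bar r$ be two metrics on $(M,\mathcal T,I)$ with discrete curvatures $K=\bar K$, and
put $v=\bar u-u\in\R^V$. Write $\theta^\sigma_i$ and $\bar\theta^\sigma_i$ for their inner angles
at the corner $i$ of the face $\sigma$. Grouping the angles by faces, we have
\begin{equation}\label{sum}
0=\sum_{i\in V}v_i(K_i-\bar K_i)
=\sum_{\sigma\in F}\ \sum_{i\in\sigma}v_i(\bar\theta^\sigma_i-\theta^\sigma_i).
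\end{equation}
By \eqref{monotone}, every inner sum is nonpositive, so every inner sum is zero. Hence $v$ is
constant on the vertices of each face. As $M$ is connected, $v$ is constant on $V$, and $\bar r$ is
a multiple of $r$. \qed

\begin{remark}
Inequality \eqref{monotone} expresses the monotonicity of the gradient of the extended concave
function in \cite{L,X1}. Its analogue for vertex scaling is used by Hua-Zhou \cite{HZ}, who deduce
it from the convex function of \cite{BPS}. Lemma \ref{one variable} gives the inequality without
constructing such a function.
\end{remark}

\section{Rigidity of hyperbolic inversive distance circle packing}\label{section H}

\subsection{Inner angles of a single triangle}

We keep the notation $l_k$, $I_k$ and $\theta_k$ for the face $\{123\}$, with the lengths now given
by \eqref{length H}. Set
\[
C_i=\cosh r_i,\qquad S_i=\sinh r_i,\qquad c_k=\cosh l_k,\qquad s_k=\sinh l_k.
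\]
The coordinates $u_i=\ln\tanh\frac{r_i}{2}$ range over the convex set $\R^3_{<0}$, and
$dr_i=S_i\,du_i$. Let $\Omega^H\subset\R^3_{<0}$ be the open set where the strict triangle
inequalities hold. Define $\widetilde\theta_k$ as in \eqref{extension}, with
\[
x_k=\frac{c_ic_j-c_k}{s_is_j}.
\]
Here $|x_k|<1$ means $\cosh(l_i-l_j)<\cosh l_k<\cosh(l_i+l_j)$, that is, $u\in\Omega^H$. So again
$\widetilde\theta_k$ is a continuous extension of $\theta_k$ that takes only the values $0$ and
$\pi$ outside $\Omega^H$.

\subsection{Negative definiteness of the Jacobian matrix}

Let $\Lambda^H=(\partial\theta_k/\partial u_i)$.

\begin{proposition}\label{definite H}
At every point of $\Omega^H$, the matrix $\Lambda^H$ is symmetric and negative definite.
\end{proposition}

\begin{proof}
Define $G$ by $G_{kk}=1$ and $G_{ij}=c_k$. By the cosine law $c_k=c_ic_j-s_is_j\cos\theta_k$,
\[
\det G=s_i^2s_j^2-(c_ic_j-c_k)^2=D^2,\qquad\text{where }D=s_is_j\sin\theta_k>0.
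\]
Define $B_{km}=s_k^{-1}\,\partial l_k/\partial u_m$. By \eqref{length H},
\begin{equation}\label{B H}
B_{kk}=0,\qquad
B_{ki}=\frac{S_iC_iC_j(\tanh r_i+I_k\tanh r_j)}{s_k^2}=\frac{C_ic_k-C_j}{s_k^2}.
\end{equation}
So $\tr B=0$. Multiplying row $k$ of $R(\tanh r)$ by $C_iC_j/s_k^2$ and column $i$ by $S_i$ gives
$B$, so $\det B>0$ by Lemma \ref{weights}. By the same lemma we may number the vertices so that
$I_1\geq0$. Then $B_{12},B_{13}>0$.

Differentiating the cosine law and using $s_ic_j-c_is_j\cos\theta_k=(c_ic_k-c_j)/s_i$, we get
\[
-D\,d\theta_k=(1-c_k^2)\frac{dl_k}{s_k}+(c_ic_k-c_j)\frac{dl_i}{s_i}
+(c_jc_k-c_i)\frac{dl_j}{s_j}.
\]
The three coefficients are the cofactors of $G$, that is, the entries of row $k$ of $D^2G^{-1}$.
Hence
\[
\Lambda^H=-D\,G^{-1}B=-D\,G^{-1}(BG)\,G^{-1}.
\]
The matrix $BG$ is symmetric, because \eqref{B H} gives
\[
(BG)_{ki}=B_{ki}+B_{kj}c_k=\frac{(C_ic_k-C_j)+c_k(C_jc_k-C_i)}{s_k^2}=C_j.
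\]
It remains to show that $BG$ is positive definite.

Place the triangle on the hyperboloid $y_0^2-y_1^2-y_2^2=1$, $y_0>0$, with vertices
$p_1=(1,0,0)$, $p_2$, $p_3$. Let $P$ be the matrix with rows $p_1,p_2,p_3$, and let
$J=\operatorname{diag}(1,-1,-1)$. Then $G=PJP^T$, so $P$ is invertible and $BG$ is congruent to the
symmetric matrix
\[
Z=P^{-1}(BG)(P^{-1})^T=P^{-1}BPJ=\begin{pmatrix}\alpha&\beta^T\\ \beta&Y\end{pmatrix},
\]
where $\alpha\in\R$, $\beta\in\R^2$ and $Y$ is a $2\times2$ matrix. From $ZJ=P^{-1}BP$ we read off
\[
\alpha-\tr Y=\tr B=0,\qquad \det Z=\det B>0,\qquad (\alpha,-\beta^T)=B_{12}p_2+B_{13}p_3.
\]
The last equation compares first rows, and uses that the first row of $P^{-1}$ is $(1,0,0)$. The
convex cone $y_0>\sqrt{y_1^2+y_2^2}$ contains $p_2$ and $p_3$, and $B_{12},B_{13}>0$, so
$\alpha>|\beta|$. Thus the Schur complement $Y'=Y-\beta\beta^T/\alpha$ is a symmetric $2\times2$
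matrix with
\[
\tr Y'=\alpha-\frac{|\beta|^2}{\alpha}>0,\qquad \det Y'=\frac{\det Z}{\alpha}>0.
\]
So $Y'$ is positive definite. Since $\alpha>0$, so are $Z$ and $BG$.
\end{proof}

\begin{remark}
The vanishing of the diagonal of $G\Lambda^H=-DB$ is equivalent to the formula of
Glickenstein-Thomas \cite[Proposition 9]{GT} for the variation of the area of a hyperbolic
triangle.
\end{remark}

\subsection{Proof of the rigidity in hyperbolic background geometry}

Let $u,\bar u\in\Omega^H$ with $v=\bar u-u\neq0$. The segment from $u$ to $\bar u$ lies in
$\R^3_{<0}$, so we can define $f$ and $U$ as in Subsection \ref{proof E}, with $\Omega^H$ in place
of $\Omega^E$. On $U$ we have $f'=v^T\Lambda^Hv<0$ by Proposition \ref{definite H}, and outside $U$
the function $f$ takes at most eight values. By Lemma \ref{one variable}, inequality
\eqref{monotone} therefore holds in hyperbolic background geometry, with equality only if $v=0$.

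If two metrics $r,\bar r$ on $(M,\mathcal T,I)$ have the same discrete curvature, then \eqref{sum}
holds for $v=\bar u-u\in\R^V$. Every inner sum in \eqref{sum} is nonpositive, hence zero. So $v$
vanishes on the vertices of every face, and $\bar r=r$. This completes the proof of Theorem
\ref{main}. \qed

\end{document}
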